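\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wo}{\setminus}
\newcommand{\iso}{\cong}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\textnormal{x}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Bd}{Bd}

\begin{document}

\title{Higher spectral sequences and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matschke's main theorem on higher spectral sequences, for all excisive exact couple systems over the downsets of $\ZZ^n$ and all admissible words.
The combinatorial part of the original proof is replaced by one lemma about walks in an interval of an ordered group.
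This lemma is a step of the subtractive Euclidean algorithm, of the kind that underlies the periodicity theorem of Fine and Wilf.
\end{abstract}

\section{Introduction}

Let a chain complex, or a space equipped with a generalized homology theory, carry $n$ compatible filtrations over the integers.
Matschke~\cite{Mat21} associates to these data a \emph{higher spectral sequence}.
It has a page $S(P;\omega)$ for each admissible word $\omega$ in the letters $1,\ldots,n,1^\infty,\ldots,n^\infty,\ext$.
His main theorem \cite[Thm.~3.6]{Mat21}, restated as Theorem~\ref{thmMain} below, explains what the letters do.
The empty word gives the first page.
Appending $j$ takes homology with respect to a $j$-th differential, appending $j^\infty$ passes to an $\infty$-page, and appending $\ext$ forms group extensions.
Once every $j^\infty\ext$ has occurred, the page is the limit.

The $\omega$-page is specified by a Minkowski sum $B_\omega\subseteq\ZZ^n$, whereas differentials come from chains of downsets of $\ZZ^n$.
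The work in the theorem lies in passing from the first description to the second.
In \cite[\S3.3]{Mat21} this takes four lemmas and two corollaries.
After a change of coordinates that depends on $\omega$, the set $B_\omega$ is shown to be a monotone path.
Then its neighbors are located, its connectedness is proved by a further induction, and it is matched with lexicographic downsets.
These lemmas are proved for words in $1,\ldots,n$, and the changes needed for other words are indicated.

We proceed as follows, with the notation of Section~\ref{secPages}.
\begin{enumerate}
\item
We fix one total order on $\Gamma=\ZZ^n/V_\omega$, in which the nonzero vectors among the $\delta^i_\omega$ are positive.
Then $\omega$ records a run of the Euclidean algorithm on $e_1,\ldots,e_n$.
A letter $j$ subtracts the least element from all the others, and a block $j^\infty\ext$ discards an element that is zero.
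\item
Let $C(A,w)$ be the set of points that can be reached from $0$, inside the interval $[0,w]$, by steps with lengths in $A$.
If one round of the algorithm subtracts $a$ and turns $A$ into $A'$, then
\[
C(A,w+a)=\{0,a\}+C(A',w).
\]
Iterating this identity down to $w=0$ produces exactly the Minkowski sum $B_\omega$.
\item
Hence $S(P;\omega)$ is a page of the spectral sequence of a single filtration indexed by $\Gamma$.
The theorem now follows from the usual calculus of cycles and boundaries.
\end{enumerate}
Thus the word is consumed from its first letter on, in a fixed ordered group.
No coordinate matrices are needed, and neither are separate arguments for the shape, the neighbors and the connectedness of~$B_\omega$.
Words that contain $\ext$ are covered by the same induction.

\paragraph{Earlier work.}
The theorem, the definitions, and the use of lexicographic downsets to obtain the differentials and extensions are Matschke's~\cite{Mat13,Mat21}.
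We are not aware of a proof other than his.
The formal lemmas in Section~\ref{secPrelim} are versions of results in~\cite{Mat13}, and the first two go back to Cartan and Eilenberg \cite[Ch.~XV]{CE56}.
We include their proofs, so that no result of \cite{Mat13,Mat21} is assumed.

The subtraction step is also a known idea.
For integers it is the reduction used to extend the theorem of Fine and Wilf~\cite{FW65} to several periods; see Castelli--Mignosi--Restivo~\cite{CMR99}, Tijdeman--Zamboni~\cite{TZ03} and Holub~\cite{Hol06}.
For real numbers it was used by Jamet--Toutant~\cite{JT09} and Domenjoud--Jamet--Toutant~\cite{DJT09} to decide whether a discrete plane is connected.
Connected patterns closely related to $B_\omega$ are studied by Domenjoud--Vuillon~\cite{DV12} and Berth\'e--Jamet--Jolivet--Proven\c{c}al~\cite{BJJP13}.
Our contribution is the observation that this step, stated for the component of the origin in an ordered group and with zero steps allowed, contains all the combinatorics of higher spectral sequences that the main theorem needs.

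\paragraph{Outline.}
Section~\ref{secPrelim} contains the formal properties of spectral systems.
We recall the pages in Section~\ref{secPages}, state the theorem in Section~\ref{secTheorem}, and prove it in Section~\ref{secProof}.
Section~\ref{secTwo} runs the argument on an example with $n=2$.

\section{Preliminaries on spectral systems}\label{secPrelim}

Fix $n\geq1$, put $[n]:=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$.
Downsets of $\ZZ^n$ are taken with respect to the coordinatewise order, and the letters $b,p,q,z$ always denote downsets.

\begin{definition}[Exact couple system]
An \emph{exact couple system} $E$ consists of Abelian groups $E^p_q$ for $q\subseteq p$, maps $\ell:E^p_q\to E^{p'}_{q'}$ for $p\subseteq p'$ and $q\subseteq q'$, and maps $k:E^p_q\to E^q_\emptyset$.
One requires that $\ell\ell=\ell$, that $k\ell=\ell k$, and that
\[
E^q_\emptyset\xrightarrow{\ \ell\ }E^p_\emptyset\xrightarrow{\ \ell\ }E^p_q\xrightarrow{\ k\ }E^q_\emptyset\xrightarrow{\ \ell\ }E^p_\emptyset
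\]
is exact.
The system is \emph{excisive} if $\ell:E^p_{p\cap q}\to E^{p\cup q}_q$ is an isomorphism for all $p,q$.
Equivalently, $\ell:E^p_q\to E^{p'}_{q'}$ is an isomorphism whenever $p\wo q=p'\wo q'$.
\end{definition}

From now on $E$ is excisive.
In particular $\ell:E^p_q\to E^p_q$ is an idempotent isomorphism, so it is the identity.
Unlabeled arrows are maps $\ell$, and ``natural'' refers to morphisms of exact couple systems.

For $z\subseteq q\subseteq p$ put $d:=\ell k:E^p_q\to E^q_z$.
The only outside fact we use is the exactness of the sequence of a triple,
\begin{equation}\label{eqTriple}
E^q_z\longrightarrow E^p_z\longrightarrow E^p_q\xrightarrow{\ d\ }E^q_z\longrightarrow E^p_z.
\end{equation}
It follows from the sequences of the three pairs by the textbook diagram chase \cite[Thm.~I.10.2]{ES52}, which needs only the axioms above.

A \emph{quadruple} $(b,p,q,z)$ is a chain $b\supseteq p\supseteq q\supseteq z$.
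Its cycles and boundaries in $E^p_q$ are
\begin{align*}
\Cyc^p_q(z)&:=\ker(d:E^p_q\to E^q_z)=\im(E^p_z\to E^p_q),\\
\Bd^p_q(b)&:=\im(d:E^b_p\to E^p_q)=\ker(E^p_q\to E^b_q).
\end{align*}
The right-hand descriptions come from~\eqref{eqTriple}, and they show that these groups grow with $z$ and $b$, respectively.
Every boundary is a cycle, because $k$ vanishes on the image of $E^p_\emptyset$.
The \emph{spectral system} of $E$ consists of the groups
\begin{equation}\label{eqS}
S^{pz}_{bq}:=\Cyc^p_q(z)/\Bd^p_q(b)\iso\im(E^p_z\to E^b_q).
\end{equation}

\begin{lemma}[Extensions]\label{lemExt}
Fix $z\subseteq b$, and put $G_p:=\im(E^p_z\to E^b_z)$ for $z\subseteq p\subseteq b$.
Then $S^{pz}_{bq}\iso G_p/G_q$ naturally, for every quadruple $(b,p,q,z)$.
\end{lemma}

\begin{proof}
The map $E^b_z\to E^b_q$ has kernel $G_q$ and sends $G_p$ onto the image in~\eqref{eqS}.
\end{proof}

\begin{lemma}[Differentials]\label{lemDiff}
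For $q'\subseteq p'\subseteq q\subseteq p$, the map $d$ induces a natural isomorphism
\[
\Cyc^p_q(p')/\Cyc^p_q(q')\iso\Bd^{p'}_{q'}(p)/\Bd^{p'}_{q'}(q).
\]
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the images of $E^q_{p'}$ and $E^p_{q'}$ in $E^p_{p'}$.
The surjection $\ell:E^p_{p'}\to\Cyc^p_q(p')$ has kernel $K$ and sends $K'$ onto $\Cyc^p_q(q')$.
The surjection $d:E^p_{p'}\to\Bd^{p'}_{q'}(p)$ has kernel $K'$ and sends $K$ onto $\Bd^{p'}_{q'}(q)$.
So both sides are $E^p_{p'}/(K+K')$.
\end{proof}

A \emph{path} in $\ZZ^n$ is a finite sequence of points in which consecutive points are comparable.
Given a quadruple, let $Z$ be the set of points joined to $p\wo q$ by a path inside $p\wo z$, and let $B$ be the set of points joined to $p\wo q$ by a path inside $b\wo q$.
We call $(Z,B)$ the \emph{shape} of the quadruple.
If a difference of downsets contains two comparable points, then it contains all points between them.
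So the shape is unchanged if we allow only paths with steps $\pm e_i$.

\begin{lemma}[Natural isomorphisms]\label{lemShape}
Up to natural isomorphism, $S^{pz}_{bq}$ depends only on the shape $(Z,B)$.
\end{lemma}

\begin{proof}
Let $p_0$ be the smallest downset containing $Z$, and let $q_0$ be the largest downset disjoint from~$B$.
A point of $p\wo z$ that is comparable with a point of $Z$ lies in $Z$, and the same holds for $b\wo q$ and~$B$.
Hence $z_0:=p_0\wo Z=p_0\cap z$ and $b_0:=q_0\cup B=q_0\cup b$ are downsets, and so are $p\wo Z$ and $q\cup B$.
Consider
\[
E^{p_0}_{z_0}\longrightarrow E^p_z\longrightarrow E^p_{p\wo Z}\longrightarrow E^{q\cup B}_q\longrightarrow E^b_q\longrightarrow E^{b_0}_{q_0}.
\]
By excision, the composite of the first two arrows is an isomorphism, and so is the composite of the last two.
In particular the second arrow is onto and the fourth is injective.
Therefore $\im(E^p_z\to E^b_q)$ and $\im(E^{p_0}_{z_0}\to E^{b_0}_{q_0})$ are both naturally isomorphic to the image of the middle arrow.
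The second of these groups is defined in terms of $Z$ and $B$ alone.
\end{proof}

\section{Higher spectral sequences}

\subsection{Definition of the pages}\label{secPages}

The following definitions are those of \cite[\S3.1]{Mat21}.
We write $\eps$ for the empty word and $*$ for concatenation.

\begin{definition}[Admissible words]
A word is \emph{admissible} if it is a sequence of blocks $j$ and $j^\infty\ext$ with $j\in[n]$, possibly followed by a last letter $j^\infty$, and if neither $j$ nor $j^\infty$ occurs after an occurrence of $j^\infty$.
Let $Y(\omega)$ be the set of $j\in[n]$ for which $j^\infty\ext$ does not occur in $\omega$.
The word is \emph{final} if $Y(\omega)=\emptyset$.
\end{definition}

We call an admissible word \emph{closed} if it does not end in a letter $j^\infty$.
Thus $\omega*j$ is admissible exactly when $\omega$ is closed and $j\in Y(\omega)$.

Vectors $r^i_\omega,\delta^i_\omega\in\ZZ^n$ are defined recursively, starting from $r^i_\eps=\delta^i_\eps=e_i$.
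Appending a letter $j\in[n]$ makes the changes
\[
r^j_{\omega*j}=r^j_\omega+\delta^j_\omega,\qquad
\delta^i_{\omega*j}=\delta^i_\omega-\delta^j_\omega\quad\text{for }i\in Y(\omega)\wo\{j\},
\]
and leaves the other vectors alone.
The letters $j^\infty$ and $\ext$ change none of the vectors.
Starting from $B_\eps=\{0\}$, put
\[
B_{\omega*j}=B_\omega+\{0,\delta^j_\omega\},\qquad
B_{\omega*j^\infty}=B_\omega+\ZZ_{\geq0}\,\delta^j_\omega,\qquad
B_{\omega*j^\infty\ext}=B_\omega+\ZZ\,\delta^j_\omega.
\]
Let $V_\omega$ be the lattice spanned by the $\delta^i_\omega$ with $i\notin Y(\omega)$.
These vectors no longer change when letters are appended.
The recursion performs elementary operations on a basis, so the $\delta^i_\omega$ with $i\in Y(\omega)$ form a basis of $\ZZ^n/V_\omega$.

\begin{definition}[$\omega$-page]
For $P\in\ZZ^n/V_\omega$, a quadruple \emph{represents} $S(P;\omega)$ if its shape is $(P-B_\omega,P+B_\omega)$.
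In that case $S(P;\omega):=S^{pz}_{bq}$.
\end{definition}

By Lemma~\ref{lemShape} the choice of quadruple does not matter.
That one exists is part of the theorem.

For a closed word $\omega$, let $a_1,\ldots,a_m$ be the vectors $\delta^j_\tau$, where $\tau*j$ runs in order through the prefixes of $\omega$ that end in a letter $j\in[n]$.
Put $c_\omega:=a_1+\ldots+a_m$.
Then
\begin{equation}\label{eqBr}
B_\omega=\{0,a_1\}+\ldots+\{0,a_m\}+V_\omega,
\qquad
r^i_\omega=c_\omega+\delta^i_\omega\quad\text{for }i\in Y(\omega).
\end{equation}
The first formula unwinds the definition.
The second holds because appending $j$ to a prefix $\tau$ increases $r^i-\delta^i$ by $\delta^j_\tau$ for every $i\in Y(\tau)$.

\subsection{Main theorem}\label{secTheorem}

\begin{theorem}[Matschke]\label{thmMain}
Let $E$ be an excisive exact couple system over the downsets of $\ZZ^n$.
Then $S(P;\omega)$ is represented by a quadruple for every admissible $\omega$ and every $P\in\ZZ^n/V_\omega$, and the following hold.
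\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itFirst}
If $p$ is the disjoint union of $q$ and $\{P\}$, then $S(P;\eps)\iso E^p_q$ naturally.
\item\label{itLimit}
If $\omega$ is final, then $S(P;\omega)\iso E^{\ZZ^n}_\emptyset$ naturally.
\end{enumerate}
Suppose now that $j\in[n]$ and that $\omega*j$ is admissible.
\begin{enumerate}[resume,label=\textup{(\alph*)}]
\item\label{itDiff}
The $\omega$-page carries natural differentials
\[
\ldots\longrightarrow S(P+r^j_\omega;\omega)\longrightarrow S(P;\omega)\longrightarrow S(P-r^j_\omega;\omega)\longrightarrow\ldots,
\]
whose homology at $S(P;\omega)$ is $S(P;\omega*j)$.
\item\label{itInfty}
For each $k\geq0$, the group $S(P;\omega*j^\infty)$ is naturally a subquotient of $S(P;\omega*j^k)$.
\item\label{itExt}
The group $S(P;\omega*j^\infty\ext)$ has a natural increasing filtration $(F_i)_{i\in\ZZ}$ with
\[
F_i/F_{i-1}\iso S(P+i\delta^j_\omega;\omega*j^\infty)\qquad\text{for all }i\in\ZZ.
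\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}\label{secProof}

Let $\Gamma$ be a totally ordered Abelian group, let $A\subseteq\Gamma$, and let $w\geq0$.
Define $C(A,w)$ as the set of points that can be reached from $0$ by finitely many steps $\pm s$, $s\in A$, without leaving the interval $[0,w]$.
Adding $0$ to $A$ does not change this set, and $C(A,0)=\{0\}$.

\begin{lemma}[Euclidean step]\label{lemEuclid}
Suppose that $A$ has a least element $a\geq0$, and put $A':=\{a\}\cup(A-a)$.
Then for every $w\geq0$,
\[
C(A,w+a)=\{0,a\}+C(A',w).
\]
\end{lemma}

\begin{proof}
For $x\in[0,w]$, call $\{x,x+a\}\subseteq[0,w+a]$ the \emph{domino at $x$}.
Its two points are joined by an $A$-step.
Two dominoes meet if and only if their positions differ by $0$ or $\pm a$.
For $s\in A$ and $y:=x+s-a$ we have
\[
x,\,x+s\in[0,w+a]\iff x,\,y\in[0,w],
\]
since both sides say that $0\leq x$ and $y\leq w$.
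So the $A$-steps in $[0,w+a]$ are exactly the steps between the bottom of a domino at $x$ and the top of a domino at $y$, where $y-x\in A-a$.

Let $R$ be the right-hand side, that is, the union of the dominoes at the points of $C(A',w)$.
Along an $A'$-walk in $[0,w]$, consecutive dominoes meet or are joined by an $A$-step.
Hence $R\subseteq C(A,w+a)$.

Conversely, suppose that one end of an $A$-step $\{x,y+a\}$ as above lies in $R$.
Then the domino at $x$ or the domino at $y$ meets $R$, so $x$ or $y$ lies in $C(A',w)$.
As $y-x\in A'$, both do, and so both ends of the step lie in $R$.
Since $0\in R$, this gives $C(A,w+a)\subseteq R$.
\end{proof}

Now let $\omega$ be closed, and let $\pi:\ZZ^n\to\Gamma:=\ZZ^n/V_\omega$ be the projection.
We denote a vector and its image in $\Gamma$ by the same symbol.
Given a total group order on $\Gamma$ and $P\in\Gamma$, put
\[
D(P):=\{x\in\ZZ^n\mid \pi x\leq P\},\qquad D^\circ(P):=\{x\in\ZZ^n\mid \pi x<P\}.
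\]

\begin{lemma}[Pages from intervals]\label{lemPages}
Let $\omega$ be closed, and let $\Gamma$ carry any total group order in which $\delta^i_\omega>0$ for all $i\in Y(\omega)$.
Then $c_\omega\geq0$, all $D(P)$ and $D^\circ(P)$ are downsets, and $S(P;\omega)$ is represented by
\[
(b,p,q,z)=\big(D(P+c_\omega),\ D(P),\ D^\circ(P),\ D^\circ(P-c_\omega)\big).
\]
\end{lemma}

\begin{proof}
For a closed prefix $\tau$ of $\omega$, put $A_\tau:=\{\delta^i_\tau\mid i\in Y(\tau)\}\subseteq\Gamma$.
We go through the blocks of $\omega$ from right to left and check that all elements of $A_\tau$ are $\geq0$.
For $\tau=\omega$ this is the hypothesis.
\begin{itemize}
\item
If $\tau*j^\infty\ext$ is a prefix, then $\delta^j_\tau\in V_\omega$.
So $A_\tau=A_{\tau*j^\infty\ext}\cup\{0\}$.
\item
If $\tau*j$ is a prefix, then $a:=\delta^j_\tau=\delta^j_{\tau*j}\geq0$, and $\delta^i_\tau=\delta^i_{\tau*j}+a\geq a$ for the other $i\in Y(\tau)$.
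So $a$ is the least element of $A_\tau$, and $A'_\tau=A_{\tau*j}\cup\{0\}$ in the notation of Lemma~\ref{lemEuclid}.
\end{itemize}
In particular all $a_t$ and all $e_i$ are $\geq0$ in $\Gamma$.
Thus $c_\omega\geq0$, and $D(P)$ and $D^\circ(P)$ are downsets.
Now read $\omega$ from left to right and apply Lemma~\ref{lemEuclid} at each letter in $[n]$.
By~\eqref{eqBr} this gives
\begin{equation}\label{eqKey}
C(\{e_1,\ldots,e_n\},c_\omega)=\{0,a_1\}+\ldots+\{0,a_m\}+C(A_\omega,0)=\pi B_\omega.
\end{equation}

We have $p\wo q=\pi^{-1}(P)$ and $b\wo q=\pi^{-1}[P,P+c_\omega]$.
A walk with steps $\pm e_i$ in $\ZZ^n$ projects to one in $\Gamma$, and a walk in $\Gamma$ that starts at $\pi x$ lifts to one that starts at $x$.
By~\eqref{eqKey}, a point $x$ is therefore joined to $p\wo q$ inside $b\wo q$ if and only if $\pi x\in P+\pi B_\omega$.
Since $B_\omega+V_\omega=B_\omega$, this says that $B=P+B_\omega$.
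The set $p\wo z=\pi^{-1}[P-c_\omega,P]$ is the mirror image of $b\wo q$, so $Z=P-B_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Any lexicographic order with respect to the basis $(\delta^i_\omega)_{i\in Y(\omega)}$ satisfies the hypothesis of Lemma~\ref{lemPages}.
So the pages of closed words are represented.
The remaining words are treated under~\ref{itInfty}.

Parts \ref{itFirst} and \ref{itLimit} follow from~\eqref{eqS}.
Indeed, $(p,p,q,q)$ has shape $(\{P\},\{P\})$ in case~\ref{itFirst}.
In case~\ref{itLimit} we have $B_\omega=V_\omega=\ZZ^n$, and $(\ZZ^n,\ZZ^n,\emptyset,\emptyset)$ has shape $(\ZZ^n,\ZZ^n)$.

For the other parts write $\delta:=\delta^j_\omega$, $c:=c_\omega$ and $r:=r^j_\omega$, so that $r=c+\delta$ by~\eqref{eqBr}.
Order $\Gamma$ lexicographically in the basis $(\delta^i_\omega)_{i\in Y(\omega)}$, comparing the coordinates $i\neq j$ in increasing order and the coordinate $j$ last.
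Then $\delta$ is the least positive element, and hence $D^\circ(P)=D(P-\delta)$.
Appending $j^k$ to $\omega$ preserves $\Gamma$ and $\delta$, replaces $c$ by $c+k\delta$, and replaces the other basis vectors by $\delta^i_\omega-k\delta>0$.
So Lemma~\ref{lemPages} applies to all the words $\omega*j^k$ with this one order.
For $p=D(P)$, $q=D^\circ(P)$ and $w\geq0$, abbreviate
\[
\Cyc_P(w):=\Cyc^p_q\big(D^\circ(P-w)\big),\qquad \Bd_P(w):=\Bd^p_q\big(D(P+w)\big).
\]
Then
\begin{equation}\label{eqPages}
S(P;\omega*j^k)=\Cyc_P(c+k\delta)/\Bd_P(c+k\delta)\qquad(k\geq0).
\end{equation}

\ref{itDiff}
Apply Lemma~\ref{lemDiff} with $p'=D(P-r)$ and $q'=D^\circ(P-r)$.
Since $p'=D^\circ(P-c)$ and $q=D((P-r)+c)$, it provides the middle isomorphism in
\[
S(P;\omega)=\frac{\Cyc_P(c)}{\Bd_P(c)}
\twoheadrightarrow\frac{\Cyc_P(c)}{\Cyc_P(r)}
\iso\frac{\Bd_{P-r}(r)}{\Bd_{P-r}(c)}
\hookrightarrow\frac{\Cyc_{P-r}(c)}{\Bd_{P-r}(c)}=S(P-r;\omega).
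\]
We take this composite as the differential.
Its kernel is $\Cyc_P(r)/\Bd_P(c)$, and the differential arriving at $S(P;\omega)$ has image $\Bd_P(r)/\Bd_P(c)$.
Since boundaries are cycles, we obtain a complex.
Its homology is $\Cyc_P(r)/\Bd_P(r)$, which is $S(P;\omega*j)$ by~\eqref{eqPages}.

\ref{itInfty}
Put $b_k:=D(P+c+k\delta)$ and $z_k:=D^\circ(P-c-k\delta)$, and let $b_\infty:=\bigcup_k b_k$ and $z_\infty:=\bigcap_k z_k$.
Paths are finite, so the two sets in the shape of $(b_\infty,p,q,z_\infty)$ are the unions of the corresponding sets for the quadruples $(b_k,p,q,z_k)$.
As $\bigcup_k B_{\omega*j^k}=B_{\omega*j^\infty}$, the quadruple $(b_\infty,p,q,z_\infty)$ represents $S(P;\omega*j^\infty)$.
The claim follows from
\[
\Bd^p_q(b_k)\subseteq\Bd^p_q(b_\infty)\subseteq\Cyc^p_q(z_\infty)\subseteq\Cyc^p_q(z_k).
\]

\ref{itExt}
The downsets $b_\infty$ and $z_\infty$ do not change when $P$ is replaced by $P+i\delta$.
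Let $G$ be the filtration that Lemma~\ref{lemExt} attaches to $z_\infty\subseteq b_\infty$, and put $p_i:=D(P+i\delta)$.
By the proof of~\ref{itInfty},
\[
S(P+i\delta;\omega*j^\infty)\iso G_{p_i}/G_{p_{i-1}}.
\]
Let $p_+:=\bigcup_{i\in\ZZ}p_i$ and $p_-:=\bigcap_{i\in\ZZ}p_i$.
Passing to such unions and intersections amounts to forgetting the last lexicographic coordinate.
Hence $(b_\infty,p_+,p_-,z_\infty)$ is the quadruple of Lemma~\ref{lemPages} for the closed word $\omega*j^\infty\ext$ and the lexicographic order on $\Gamma/\ZZ\delta=\ZZ^n/V_{\omega*j^\infty\ext}$; note that $c_{\omega*j^\infty\ext}=c$.
So $S(P;\omega*j^\infty\ext)\iso G_{p_+}/G_{p_-}$, and $F_i:=G_{p_i}/G_{p_-}$ is the required filtration.

All downsets above were chosen independently of $E$, and all maps are induced by those of $E$.
Hence everything is natural.
\end{proof}

\subsection{An example in dimension two}\label{secTwo}

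Take $n=2$ and $\omega=1212\,1^\infty\ext$, which also appears in \cite[\S3.4]{Mat21}.
Here $\delta^1_\omega=(5,-3)$ and $\delta^2_\omega=(-3,2)$.
So $\pi(x)=3x_1+5x_2$ identifies $\Gamma$ with $\ZZ$ and sends $\delta^2_\omega$ to $1$.
The word records the Euclidean algorithm
\[
(3,5)\xrightarrow{\ 1\ }(3,2)\xrightarrow{\ 2\ }(1,2)\xrightarrow{\ 1\ }(1,1)\xrightarrow{\ 2\ }(0,1)\xrightarrow{\ 1^\infty\ext\ }(1).
\]
The subtracted numbers are $3,2,1,1$, so $c_\omega=7$, and~\eqref{eqKey} reads
\[
C(\{3,5\},7)=\{0,3\}+\{0,2\}+\{0,1\}+\{0,1\}=\{0,1,\ldots,7\}.
\]
Thus $B_\omega=\{x\in\ZZ^2\mid 0\leq3x_1+5x_2\leq7\}$.
The $\omega$-page is the page $E^8$ of the ordinary spectral sequence of the filtration by $3x_1+5x_2$, and its remaining differential has length $c_\omega+1=8$.

\end{document}
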